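\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pd}{pd}
\newcommand{\coO}{\mathrm{co}\Omega}
\newcommand{\cT}{\mathrm{c}\mathcal{T}}
\newcommand{\acT}{\mathrm{ac}\mathcal{T}}
\newcommand{\Tc}{\mathop{\text{\rm T-cograde}}\nolimits}
\newcommand{\Ec}{\mathop{\text{\rm E-cograde}}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
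\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CT}{\mathsf{T}}
\newcommand{\CE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{sT}}
\newcommand{\sE}{\mathsf{sE}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Cograde conditions and cotorsion pairs via truncated complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semidualizing bimodule ${}_R\omega_S$, Tang and Huang characterized the (strong) cograde conditions by means of the double functors $\Tor^S_i(\omega,\Ext_R^i(\omega,-))$ and $\Ext^i_R(\omega,\Tor_i^S(\omega,-))$, and derived two complete cotorsion pairs from such conditions. We give short, self-contained proofs of these theorems. They rest on one construction: truncate the complex computing $\Ext_R(\omega,M)$ at a submodule of its cohomology, resolve it, and tensor with $\omega$. Along the way we remove a semiregularity hypothesis and an artin algebra hypothesis.
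\end{abstract}

\maketitle

\section{\bf Introduction}

Over a two-sided noetherian ring, a theorem of Auslander \cite[Theorem 3.7]{FGR} translates bounds on the flat dimensions in the minimal injective resolution of the ring into bounds on the strong grade of $\Ext$-modules, and shows that these bounds are left-right symmetric. Huang and Iyama \cite{HI} studied shifted versions of the grade bounds. They characterized them by the double $\Ext$ functor and by approximations in the style of Auslander and Bridger \cite{AB}, and they constructed cotorsion pairs.

Tang and Huang \cite{TH}, building on \cite{TH1,TH2,TH3}, developed the corresponding theory for arbitrary modules and a semidualizing bimodule ${}_R\omega_S$. Their main results are the characterization of the (strong) cograde conditions by double functors \cite[Theorems 3.5 and 3.7--3.9]{TH} and the construction of two complete cotorsion pairs \cite[Theorem 5.6]{TH}. (We use the numbering of the arXiv version.) In both \cite{HI} and \cite{TH}, the hard implication for the strong conditions needs an extension-closure theorem for (co)torsionfree modules and a comparison of two resolutions. The approximations need a separate induction, with a mapping cone and a push-out or pull-back at each step.

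We obtain both from one lemma. Under a cograde hypothesis, a prescribed submodule of $\Ext^m_R(\omega,M)$ is the image of the connecting map of an exact sequence $0\to M\to B\to C\to0$ with well-controlled $B$ and $C$. A single cone produces this sequence. An arbitrary submodule gives the theorem on strong cogrades, and the whole module gives the cotorsion pair. The complex behind the cone also yields the results on cotorsionfree modules. Finally, we use only self-dual properties of the tensor--Hom adjunction, so each pair of theorems needs one proof. No lemma of \cite{TH} is assumed.

Several ideas are borrowed. The equivalence $(1)\Leftrightarrow(2)$ in Theorem \ref{A} and the implication $(1)\Rightarrow(2)$ in Theorem \ref{B} are argued as in \cite[3.4, 3.5]{HI} and \cite{TH}. Our cone extends that of \cite[3.4.2]{HI} and \cite[Lemma 5.1]{TH}, which treat the whole $\Ext$-module when all lower positive ones vanish. The induction in Theorem \ref{transfer} follows \cite[4.1]{HI}; see \cite{O} for another short proof of one of its noetherian analogues. The push-out in Theorem \ref{cot} is Salce's \cite{S}.

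The sections are arranged as follows. Section 2 fixes the notation and the duality principle.

Section 3 contains the construction (Lemmas \ref{trunc} and \ref{real}) and the double functor theorems (Theorems \ref{A} and \ref{B}). An indexing convention of \cite{TH} needs a correction in degree $0$; see Remark \ref{conv}.

In Section 4 we compare the conditions on $\Ext$ with those on $\Tor$. This gives \cite[Theorem 4.19]{TH}, which is the hypothesis for the cotorsion pairs. It also gives the left-right symmetries of \cite[Theorems 4.8 and 4.14]{TH}, now without semiregularity.

In Section 5 we construct the cotorsion pairs (Theorem \ref{cot}). The criterion $\pd_R\omega\le n-1$, proved in \cite{TH} for artin algebras, is obtained for all rings.

In Section 6 we prove the bounds on finitistic dimensions of \cite[Theorem 6.3]{TH} directly, without approximations.

\section{\bf Preliminaries}

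Throughout, $R$ and $S$ are rings and ${}_R\omega_S$ is \emph{semidualizing}. This means that on each side $\omega$ has a resolution by finitely generated projective modules and has no self-extensions in positive degrees, and that both homothety maps are bijective. We write
$$F=\omega\otimes_S-,\qquad G=\Hom_R(\omega,-),\qquad T_i=\Tor_i^S(\omega,-),\qquad E^i=\Ext^i_R(\omega,-),$$
and denote the unit and counit by $\mu:1\to GF$ and $\theta:FG\to1$.

The \emph{Auslander class} $\cA$ consists of the $S$-modules $N$ with $T_{\ge1}N=0$, $E^{\ge1}FN=0$ and $\mu_N$ invertible. The \emph{Bass class} $\cB$ consists of the $R$-modules $M$ with $E^{\ge1}M=0$, $T_{\ge1}GM=0$ and $\theta_M$ invertible. A flat $S$-module $N$ lies in $\cA$, and an injective $R$-module $I$ lies in $\cB$ \cite[Lemma 4.1]{HW}. Indeed, for degreewise finite projective resolutions $P$ of ${}_R\omega$ and $Q$ of $\omega_S$,
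$$\Hom_R(P,FN)\cong\Hom_R(P,\omega)\otimes_SN,\qquad Q\otimes_SGI\cong\Hom_R(\Hom_{S^{op}}(Q,\omega),I).$$
The triangle identities give $F\cA\subseteq\cB$ and $G\cB\subseteq\cA$. Thus $\cB$ contains
$$\cW=\mathcal P_\omega(R)=\{FP\mid P\text{ projective}\}\quad\text{and}\quad\mathcal F_\omega(R)=\{FN\mid N\text{ flat}\},$$
and $\cA$ contains $\cV=\mathcal I_\omega(S)=\{GI\mid I\text{ injective}\}$. For $m\ge0$ put
\begin{align*}
\cX_m&=\{X\mid E^iX=0\text{ for }1\le i\le m\},&\cY_m&=\{Y\mid \cW\text{-}\mathrm{id}\,Y\le m\},\\
\cX'_m&=\{X\mid T_iX=0\text{ for }1\le i\le m\},&\cY'_m&=\{Y\mid \cV\text{-}\mathrm{pd}\,Y\le m\}.
\end{align*}
So $Y\in\cY_m$ means that there is an exact sequence $0\to Y\to W^0\to\cdots\to W^m\to0$ with terms $W^j\in\cW$, and $\cY'_m$ is defined by $\cV$-resolutions.

If $0\to M\to J^0\to J^1\to\cdots$ is a $\cB$-coresolution and $Z^r=\Ker(J^r\to J^{r+1})$, then $E^iM=H^i(GJ)$ and
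\begin{equation}\label{shift}
E^iZ^r\cong E^{i+r}M\qquad(i\ge1).
\end{equation}
For projective $P$, adjunction gives $\Ext^i_R(FP,X)\cong\Hom_S(P,E^iX)$. By dimension shifting,
\begin{equation}\label{orth}
\Ext^1_R(\cY_m,\cX_{m+1})=0;\quad\text{in particular }\Ext_R^1(\cY_m,\cW)=0.
\end{equation}

\begin{definition}
Put $\Tc N=\inf\{i\mid T_iN\ne0\}$ and $\Ec M=\inf\{i\mid E^iM\ne0\}$. For $n,k\ge0$ we consider four conditions, each imposed for all modules and all $1\le i\le n$.
\begin{itemize}
\item $\CT(n,k)$: $\Tc E^{i+k}M\ge i$.
\item $\sT(n,k)$: $\Tc L\ge i$ for every submodule $L$ of $E^{i+k}M$.
\item $\CE(n,k)$: $\Ec T_{i+k}N\ge i$.
\item $\sE(n,k)$: $\Ec H\ge i$ for every quotient $H$ of $T_{i+k}N$.
\end{itemize}
The second and fourth are the \emph{strong} cograde conditions.
\end{definition}

By \eqref{shift}, a bound imposed on $E^{i+k}$ passes to $E^j$ for all $j\ge i+k$. Hence $\CT(n,k)$ implies $\CT(n,k+1)$, and $\CT(n,k)$ is equivalent to $T_iE^{i+k+1}=0$ for $0\le i<n$.

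Given an exact sequence $0\to A\to J^0\to\cdots\to J^{r-1}\to Z\to0$ with all $J^j$ in a class $\cJ$, we write $Z\in\coO^r_\cJ(\mathcal C)$ if $A\in\mathcal C$, and $A\in\Omega^r_\cJ(\mathcal C)$ if $Z\in\mathcal C$. For $r=0$ this means $A=Z$. We omit $\mathcal C$ when it is the class of all modules. We write $\coO^r$ when $\cJ$ is the class of injective $R$-modules, and $\Omega^r_{\mathcal F}$ when it is the class of flat $S$-modules.

From now on, $\cJ$ is any subclass of $\cB$ containing either the injectives or $\cW$. Likewise $\cJ'$ is any subclass of $\cA$ containing either the projectives or $\cV$. The choices made in \cite{TH} are the injectives, $\cW$, $\mathcal F_\omega(R)$ and $\cB$ for $\cJ$, and the flat modules, $\cV$ and $\cA$ for $\cJ'$.

An $R$-module $M$ is \emph{$r$-$\omega$-cotorsionfree}, written $M\in\cT^r$, if $\Coker(GI^0\to GI^1)\in\cX'_r$ for its minimal injective copresentation. An $S$-module $N$ is \emph{adjoint $r$-$\omega$-cotorsionfree}, written $N\in\acT^r$, if $\Ker(FQ_1\to FQ_0)\in\cX_r$ for its minimal flat presentation.

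A complex $K$ of $S$-modules that vanishes above degree $m$ has a projective resolution $P\to K$ that also vanishes above degree $m$. Put $\bT^pK=H^p(FP)$. We use the following standard properties of these hyper-derived functors \cite[Sections 5.7 and 10.5]{W}. They are invariant under quasi-isomorphism, and they turn short exact sequences into long exact sequences. For a module $L$ one has $\bT^p(L[-m])=T_{m-p}L$. If the terms of $K$ lie in $\cA$, then $FP\to FK$ is a quasi-isomorphism.

\begin{observation}[Duality]\label{dual}
Consider an adjoint pair $F:\mathcal S\rightleftarrows\mathcal R:G$ of abelian categories with enough projectives and injectives, such that the projectives of $\mathcal S$ lie in $\cA$ and the injectives of $\mathcal R$ lie in $\cB$. These hypotheses also hold for $G^{op}:\mathcal R^{op}\rightleftarrows\mathcal S^{op}:F^{op}$. So a statement proved from them remains true after reversing arrows and interchanging
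$$T_i\leftrightarrow E^i,\quad\cA\leftrightarrow\cB,\quad\cV\leftrightarrow\cW,\quad\cJ'\leftrightarrow\cJ,\quad\cX'_m\leftrightarrow\cX_m,\quad\cY'_m\leftrightarrow\cY_m,\quad\Omega\leftrightarrow\coO.$$
This exchanges $\CT$ with $\CE$ and $\sT$ with $\sE$. Whenever we appeal to duality, the proof being dualized uses only these hypotheses.
\end{observation}

The next two lemmas are known (compare \cite[Proposition 3.7]{TH1} and \cite[Lemma 3.4]{TH}).

\begin{lemma}\label{ctf}
Let $0\to M\to J^0\to J^1$ be exact with $J^0,J^1\in\cB$, let $U=\Coker(GJ^0\to GJ^1)$, and let $P\to GM$ be a projective resolution. For $r\ge1$, we have $U\in\cX'_r$ if and only if
\begin{equation}\label{proper}
FP_{r-1}\to\cdots\to FP_0\to M\to0
\end{equation}
is exact. In that case there is an exact sequence $0\to A\to FP_{r-1}\to\cdots\to FP_0\to M\to0$ with $A\in\cX_r$.
\end{lemma}

\begin{proof}
The complex $\cdots\to P_0\to GJ^0\to GJ^1$ is an $\cA$-resolution of $U$. So $T_*U$ is the homology of $\cdots\to FP_0\to J^0\to J^1$, which gives the equivalence. Let $A$ be the kernel of the first map in \eqref{proper}. The modules $E^jA$, $1\le j\le r$, are computed by applying $G$ to \eqref{proper}, and this gives back the exact sequence $P_{r-1}\to\cdots\to P_0\to GM\to0$.
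\end{proof}

Thus any $\cB$-copresentation tests membership in $\cT^r$. Dually, any $\cA$-presentation, flat or projective, tests membership in $\acT^r$, so duality exchanges the two classes. We also see that $\cT^r\subseteq\coO^r_\cW$, and that $M\in\cT^1$ (resp.\ $\cT^2$) exactly when $\theta_M$ is epic (resp.\ invertible). In particular, quotients of modules in $\cB$ lie in $\cT^1$.

\begin{lemma}\label{cosyz}
For $r\ge0$ we have $\coO^r\subseteq\coO^r_\cJ\subseteq\coO^r_\cB=\coO^r_\cW$.
\end{lemma}

\begin{proof}
It suffices to show $\coO^r_\cB\subseteq\coO^r_\cW$ for $r\ge1$. Let $J^0\to\cdots\to J^{r-1}\to Z\to0$ be exact with $J^j\in\cB$, and let $D$ be the complex $J^0\to\cdots\to J^{r-1}$. Take a projective resolution $P\to GD$ vanishing above degree $r-1$. Then $FP\to FGD\cong D$ is a quasi-isomorphism, so $FP^0\to\cdots\to FP^{r-1}\to Z\to0$ is exact.
\end{proof}

\section{\bf Cograde conditions and double functors}

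\noindent{\bf 3.1. Truncation at a submodule}

\medskip

Fix a $\cB$-coresolution $J$ of an $R$-module $M$, an integer $m\ge1$ and a submodule $L\subseteq E^mM$. Let $\widetilde L\subseteq GJ^m$ be the module of cocycles whose class lies in $L$, and put
$$K_L=(GJ^0\to\cdots\to GJ^{m-1}\to\widetilde L),\qquad N_L=GJ^m/\widetilde L.$$
The subcomplex $K_L$ of $GJ$ has cohomology $E^iM$ in degrees $i<m$, and $L$ in degree $m$.

\begin{lemma}\label{trunc}
Let $k\ge0$, and assume $\Tc E^iM\ge i-k$ for all $i<m$.
\begin{enumerate}
\item $\bT^pK_L\cong T_{m-p}L$ for $p>k$.
\item For $0\le j<m-k$ there is an epimorphism $T_{j+1}N_L\to T_jL$. It is an isomorphism if $k\ge1$.
\item If $L=E^mM$ and $U=\Coker(GJ^m\to GJ^{m+1})$, then $T_{j+1}N_L\cong T_{j+2}U$ for $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to quasi-isomorphism, the complex $K_0$ belonging to the zero submodule is an iterated extension of the complexes $E^iM[-i]$ with $i<m$. By hypothesis $\bT^p$ kills these for $p>k$, so it kills $K_0$. Now use $0\to K_0\to K_L\to L[-m]\to0$.

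(2) Write $J^{\le m}$ for $J^0\to\cdots\to J^m$. From $0\to K_L\to GJ^{\le m}\to N_L[-m]\to0$ we get exact sequences
$$H^{p-1}(J^{\le m})\to T_{m-p+1}N_L\to\bT^pK_L\to H^p(J^{\le m}).$$
For $1\le p\le m$ the last map is zero, because it factors through $H^p(J^{\le m+1})=0$. For $2\le p\le m$ the first term is zero. Put $p=m-j$ and apply (1).

(3) In this case $0\to N_L\to GJ^{m+1}\to U\to0$ is exact, and $GJ^{m+1}\in\cA$.
\end{proof}

\begin{lemma}\label{real}
Assume $\Tc E^iM\ge i-1$ for all $i<m$, and $\Tc L\ge m-1$. Then there is an exact sequence
$$0\to M\to B\stackrel{f}{\longrightarrow}C\to0$$
with $B\in\cX_{m-1}$, $C\in\cY_{m-1}$, $\Coker E^{m-1}f\cong L$ and $E^mB\cong E^mM/L$.
\end{lemma}

\begin{proof}
Take a projective resolution $P\to K_L$ vanishing above degree $m$, and let $Q$ be its subcomplex $P^1\to\cdots\to P^m$. By Lemma \ref{trunc}(1) with $k=1$, we have $H^p(FQ)=H^p(FP)=0$ for $p\ge2$. So $FQ[1]$ is a $\cW$-coresolution of $C=H^1(FQ)$, and $C\in\cY_{m-1}$.

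Let $D$ be the cone of the map $FQ\to J$ adjoint to $Q\to K_L\subseteq GJ$. The degreewise split sequence $0\to J\to D\to FQ[1]\to0$ shows that $D$ is a $\cB$-coresolution of $B=H^0D$, and that $0\to M\to B\to C\to0$ is exact. As $GFQ\cong Q$, the long exact sequence for $E^*$ is
$$H^pQ\to E^pM\to E^pB\xrightarrow{E^pf}H^{p+1}Q\to E^{p+1}M.$$
The map $H^pQ\to H^pK_L$ is epic for $p=1$ and invertible for $p\ge2$. Hence $H^pQ\to E^pM$ is epic for $1\le p<m$, is monic for $p\ge2$, and has image $L$ for $p=m$. Together with $H^{m+1}Q=0$, this gives all the assertions.
\end{proof}

\noindent{\bf 3.2. Cograde conditions}

\medskip

For a map $f:B\to C$ of $R$-modules, we note that
\begin{equation}\label{coker}
\Coker(T_iE^if)\cong T_i(\Coker E^if)\qquad\text{if }i=0\text{ or }E^iB=0.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.5 and 3.7]{TH}}]\label{A}
Let $n,k\ge0$. In each list, $(1)$ and $(2)$ are equivalent. If $k\ge1$, they are also equivalent to $(3)$.

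\smallskip\noindent{\rm(a)}
\begin{enumerate}
\item $\CT(n,k)$ holds.
\item $T_iE^if$ is epic for $0\le i<n$ and every epimorphism $f:B\to C$ with $B,C\in\coO^{k+1}_\cJ$.
\item $\coO^{i+k}_\cJ\subseteq\cT^{i+1}$ for $1\le i\le n$.
\end{enumerate}
{\rm(b)}
\begin{enumerate}
\item $\CE(n,k)$ holds.
\item $E^iT_ig$ is monic for $0\le i<n$ and every monomorphism $g:B\to C$ with $B,C\in\Omega^{k+1}_{\cJ'}$.
\item $\Omega^{i+k}_{\cJ'}\subseteq\acT^{i+1}$ for $1\le i\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality it suffices to prove (a), and we may assume $n\ge1$.

$(1)\Leftrightarrow(3)$ for $k\ge1$. By induction we may assume that both hold for $n-1$. Take any $\cB$-coresolution $J$ of any $M$, and put $m=n+k$ and $L=E^mM$. Lemma \ref{trunc} gives $T_{j+2}U\cong T_jE^mM$ for $0\le j<n$. Also $T_1U=0$, since $Z^m$ is a quotient of $J^{m-1}$. So $Z^m\in\cT^{n+1}$ if and only if $\Tc E^mM\ge n$. Now apply Lemma \ref{cosyz}.

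$(1)\Rightarrow(2)$. For $1\le i<n$ the target $T_iE^iC$ is zero, by \eqref{shift}. Let $i=0$. If $k\ge1$, then $\theta_B$ is epic and $\theta_C$ is invertible by (3), so $FGf$ is epic. If $k=0$, compose $f$ with an epimorphism $J\to B$, $J\in\cB$, to get $h:J\to C$. Then $\Coker FGh\cong T_0E^1\Ker h=0$, so again $FGf$ is epic.

$(2)\Rightarrow(1)$. Let $J$ be an injective resolution of $M$, and let $f$ be the map $J^k\to Z^{k+1}$. Both modules lie in $\coO^{k+1}\subseteq\coO^{k+1}_\cJ$, and $\Coker E^if\cong E^{i+k+1}M$ for all $i\ge0$. By \eqref{coker}, $T_iE^{i+k+1}M=0$ for $0\le i<n$.
\end{proof}

\noindent{\bf 3.3. Strong cograde conditions}

\begin{theorem}[{\cite[Theorems 3.8 and 3.9]{TH}}]\label{B}
Let $n\ge1$ and $k\ge0$. Put $r_0=0$, and fix any integers $r_i$ with $0\le r_i<i$ for $1\le i<n$. In each list the two statements are equivalent.

\smallskip\noindent{\rm(a)}
\begin{enumerate}
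\item $\sT(n,k)$ holds.
\item For $0\le i<n$, the map $T_iE^if$ is epic for every exact sequence $0\to A\to B\stackrel{f}{\to}C\to0$ with $A\in\Omega^{r_i}_\cW(\coO^{r_i+k}_\cJ)$.
\end{enumerate}
{\rm(b)}
\begin{enumerate}
\item $\sE(n,k)$ holds.
\item For $0\le i<n$, the map $E^iT_ig$ is monic for every exact sequence $0\to A\stackrel{g}{\to}B\to C\to0$ with $C\in\coO^{r_i}_\cV(\Omega^{r_i+k}_{\cJ'})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again we prove (a). Write $r=r_i$. If $A$ is an $r$-th $\cW$-syzygy of an $(r+k)$-th $\cB$-cosyzygy of $M$, then \eqref{shift} gives
\begin{equation}\label{AM}
E^jA\cong E^{j+k}M\qquad(j>r).
\end{equation}

$(1)\Rightarrow(2)$. The cokernel of $E^if$ embeds in $E^{i+1}A\cong E^{i+k+1}M$, so $T_i$ kills it. This settles $i=0$. For $i\ge1$, the kernel of $E^if$ has the form $E^{i+k}M/V$. Since $T_{i-1}E^{i+k}M=0=T_{i-2}V$, the functor $T_{i-1}$ kills this kernel. So $T_i$ takes both maps in the image factorization of $E^if$ to epimorphisms.

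$(2)\Rightarrow(1)$. Let $0\le i<n$, assume $\sT(i,k)$ by induction, and let $L\subseteq E^{i+k+1}M$. Then $\Tc L\ge i$, and we must show $T_iL=0$.

Let $Z$ be the $(r+k)$-th cosyzygy in an injective resolution of $M$. If $r=0$, put $A=Z$. If $r\ge1$, then $Z\in\cT^r$: this is automatic for $r=1$, and otherwise follows from $\CT(i,k+1)$ and Theorem \ref{A}. In that case Lemma \ref{ctf} gives an $r$-th $\cW$-syzygy $A$ of $Z$ with $A\in\cX_r$.

By \eqref{AM} and $\sT(i,k)$, Lemma \ref{real} applies to $A$, with $m=i+1$ and $L\subseteq E^{i+1}A$. It gives an exact sequence $0\to A\to B\stackrel{f}{\to}C\to0$ with $B\in\cX_i$ and $\Coker E^if\cong L$. Now (2) and \eqref{coker} give $T_iL=0$.
\end{proof}

\begin{remark}\label{conv}
(1) The choice $r_i=i-1$ for $i\ge1$ gives conditions (2) and (3) of \cite[Theorems 3.8 and 3.9]{TH}. In degree $0$, the convention $\Omega^{-1}=0$ of \cite{TH} would make those conditions vacuous for $n=1$. The proofs there use $k$-th (co)syzygies in degree $0$, and so does our statement. The choice $r_i=0$ gives the exact analogue of \cite[3.5]{HI}. For $k=0$ it gives condition (4) of \cite{TH}: the functors $T_iE^i$ preserve all epimorphisms, respectively the functors $E^iT_i$ preserve all monomorphisms.

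(2) In \cite{TH}, cosyzygies and yokes are defined by minimal resolutions, and the proofs count injective and flat modules among them. Our theorems hold with that convention too. The implications towards (1) test only one $\cB$-coresolution (or $\cA$-resolution) of each module, and any one will do.
\end{remark}

\section{\bf Equivalences of cograde conditions}

\noindent{\bf 4.1. Conditions on Ext and conditions on Tor}

\medskip

The following is \cite[Lemma 4.11(2)]{TH}; compare \cite[2.4(6)]{HI}.

\begin{lemma}\label{rigid}
If $\Tc N\ge m$ and $\Ec T_mN>m$, then $T_mN=0$.
\end{lemma}

\begin{proof}
Put $H=T_mN$. Take a projective resolution $Q$ of $N$ and an injective resolution $I$ of $H$. The double complex $\Hom_R(FQ,I)\cong\Hom_S(Q,GI)$ has spectral sequences with second pages $\Ext^q_R(T_pN,H)$ and $\Ext^p_S(N,E^qH)$. The first vanishes for $p<m$, so the $m$-th total cohomology is $\Hom_R(H,H)$. The second vanishes for $q\le m$, so this group is zero.
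\end{proof}

\begin{theorem}\label{transfer}
For all $n\ge0$,
\begin{align*}
\CT(n,1)&\Leftrightarrow\CE(n,1),&\CT(n,0)&\Leftrightarrow\sE(n,1),\\
\sT(n,1)&\Leftrightarrow\CE(n,0),&\sT(n,0)&\Leftrightarrow\sE(n,0).
\end{align*}
\end{theorem}

\begin{proof}
The four implications $\Rightarrow$ are the duals of the four implications $\Leftarrow$. We prove the latter together, by induction on $n$; the case $n=0$ is empty. Let $k\in\{0,1\}$ be the parameter of the left-hand condition, which we may assume for $n-1$. Let $L\subseteq E^{n+k}M$, with equality if that condition is not strong. Then $\Tc L\ge n-1$.

Apply Lemma \ref{trunc} with $m=n+k$. It shows that $H=T_{n-1}L$ is a quotient of $T_nN_L$, and is isomorphic to it if $k=1$. Moreover $T_nN_L\cong T_{n+1}U$ in the two cases that are not strong. In each of the four cases, the right-hand condition therefore gives $\Ec H\ge n$. By Lemma \ref{rigid}, $H=0$.
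\end{proof}

\begin{theorem}[{\cite[Theorem 4.19]{TH}}]\label{C}
For $n\ge1$ the following are equivalent.
\begin{enumerate}
\item $\Tc E^iM\ge i-1$ for all $M$ and $1\le i\le n$.
\item $\Ec T_iN\ge i-1$ for all $N$ and $1\le i\le n$.
\item $\coO^i\subseteq\cT^i=\coO^i_\cJ$ for $1\le i\le n$, where $\cJ$ is any one of $\cB$, $\mathcal F_\omega(R)$, $\cW$.
\item $\Omega^i_{\mathcal F}\subseteq\acT^i=\Omega^i_{\cJ'}$ for $1\le i\le n$, where $\cJ'$ is either of $\cA$, $\cV$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are $\CT(n-1,1)$ and $\CE(n-1,1)$, which are equivalent by Theorem \ref{transfer}. We always have $\cT^i\subseteq\coO^i_\cW$ and $\coO^1_\cB\subseteq\cT^1$. So $(1)\Leftrightarrow(3)$ follows from Theorem \ref{A}(a) with $k=1$. In the same way, $(2)\Leftrightarrow(4)$ follows from Theorem \ref{A}(b).
\end{proof}

\noindent{\bf 4.2. Left-right symmetry}

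\medskip

Write $(-)^*=\Hom(-,\omega)$ and $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. A superscript $op$ on a cograde condition refers to $\omega$ as an $(S^{op},R^{op})$-bimodule.

\begin{lemma}\label{proj}
Let $m\ge0$.
\begin{enumerate}
\item If $P\in\cY_m$ is projective, then $\Hom_R(P,T_jN)=0$ for all $N$ and $j>m$. Dually, if $I\in\cY'_m$ is injective, then $\Hom_S(E^jM,I)=0$ for all $M$ and $j>m$.
\item A finitely generated projective $R$-module $P$ lies in $\cY_m$ if and only if $\pd_{S^{op}}P^*\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q$ be a projective resolution of $N$. We show that $H_j\Hom_R(Y,FQ)=0$ for $Y\in\cY_m$ and $j>m$. For $m=0$ write $Y=FP'$ with $P'$ projective; then the complex is $\Hom_S(P',Q)$. For $m>0$ take $0\to Y\to W\to Y_1\to0$ with $W\in\cW$ and $Y_1\in\cY_{m-1}$. This sequence stays exact under $\Hom_R(-,FQ)$ by \eqref{orth}, and induction applies.

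(2) We have $\Hom_R(P,T_jN)\cong\Tor^S_j(P^*,N)$. As a summand of a finite sum of copies of $\omega_S$, the module $P^*$ has a degreewise finite projective resolution, so its flat and projective dimensions agree. Thus (1) gives one direction. Conversely, applying $(-)^*$ to a resolution of $P^*$ of length $m$ by finitely generated projectives gives a $\cW$-coresolution of $P^{**}\cong P$.
\end{proof}

\begin{theorem}\label{sym}
Let $n\ge1$.
\begin{enumerate}
\item $\sT(n,0)$, $\sE(n,0)$, $\sT^{op}(n,0)$ and $\sE^{op}(n,0)$ are equivalent.
\item $\CT(n,0)$, $\sE(n,1)$, $\sT^{op}(n,1)$ and $\CE^{op}(n,0)$ are equivalent.
\item Suppose that ${}_R\omega$ has a minimal projective resolution $P$ with finitely generated terms, as it does when $R$ is semiregular. Then $\sE(n,k)$ holds if and only if $\pd_{S^{op}}P_i^*\le i+k$ for $0\le i<n$, if and only if $P_i\in\cY_{i+k}$ for $0\le i<n$.
\end{enumerate}
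\end{theorem}

\begin{proof}
Computing with degreewise finite projective resolutions of $\omega$ gives
$$(E^iM)^+\cong\Tor^R_i(M^+,\omega),\qquad\Tor_i^R(M',\omega)^+\cong E^i(M'^+),$$
and the same formulas on the other side. So $(-)^+$ exchanges the two cogrades. It takes submodules of $E^iM$ to quotients of $\Tor_i^R(M^+,\omega)$, and quotients of $\Tor^R_i(M',\omega)$ to submodules of $E^i(M'^+)$. Hence $\CT(n,k)\Leftrightarrow\CE^{op}(n,k)$ and $\sT(n,k)\Leftrightarrow\sE^{op}(n,k)$. Theorem \ref{transfer}, applied on both sides, now gives (1) and (2).

For (3), we claim that all quotients of a module $H$ have $\Ec\ge j$ exactly when $\Hom_R(P_i,H)=0$ for $i<j$. Sufficiency is clear, as this vanishing passes to quotients. Conversely, let $i$ be least such that there is a nonzero map $g:P_i\to H$. The image $V$ of $P_{i+1}\to P_i$ is superfluous, so $g$ induces a nonzero cocycle $P_i\to H/g(V)$. It is not a coboundary, by the choice of $i$. Thus $E^i(H/g(V))\ne0$, and the claim follows. So $\sE(n,k)$ says that $\Tor^S_{j+k}(P_i^*,-)=0$ for $0\le i<j\le n$. Conclude by Lemma \ref{proj}(2).
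\end{proof}

\begin{remark}
With Theorems \ref{A} and \ref{B}, this proves \cite[Theorem 4.8]{TH} and the equivalence of (1)--(10) in \cite[Theorem 4.14]{TH}. Conditions (11) and (12) of the latter are of the form (3) in Theorem \ref{A} with $k=0$, and have to be omitted. For example, let $R$ be an Auslander algebra of global dimension $2$ and $\omega=D(R)$. Then $\sE(n,0)$ holds for all $n$ by Theorem \ref{sym}(3). But $\cW$ is the class of injectives, so $\cT^2\subseteq\coO^2$ consists of injective modules, whereas $\coO^1$ does not. The example for (12) is dual.
\end{remark}

\section{\bf The two cotorsion pairs}

A pair $(\cY,\cX)$ of classes is a \emph{complete cotorsion pair} if $\cY={}^{\perp_1}\cX$, $\cX=\cY^{\perp_1}$, and every module $M$ fits into exact sequences $0\to M\to X\to Y\to0$ and $0\to X_1\to Y_1\to M\to0$ with $X,X_1\in\cX$ and $Y,Y_1\in\cY$. We need a standard closure property.

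\begin{lemma}\label{closed}
The classes $\cY_m$ and $\cY'_m$ are closed under extensions and direct summands.
\end{lemma}

\begin{proof}
By duality we treat $\cY_m$. Closure under extensions follows from \eqref{orth} by the horseshoe construction. For summands we use induction on $m$. A summand $A$ of a module in $\cW$ has $GA$ projective and $A\cong FGA$, so $A\in\cW$. For $m\ge1$, let $0\to A\oplus A'\to W\to Y\to0$ be exact with $W\in\cW$ and $Y\in\cY_{m-1}$. The exact sequence
$$0\to W\to W/A\oplus W/A'\to Y\to0$$
splits by \eqref{orth}. So $W/A\in\cY_{m-1}$ by induction, and $A\in\cY_m$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{TH}}]\label{cot}
Let $n\ge1$, and assume the equivalent conditions of Theorem \ref{C}. In each list the four statements are equivalent.

\smallskip\noindent{\rm(a)}
\begin{enumerate}
\item $\pd_{S^{op}}\omega\le n-1$.
\item $R\in\cY_{n-1}$.
\item Every projective $R$-module lies in $\cY_{n-1}$.
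\item $(\cY_{n-1},\cX_n)$ is a complete cotorsion pair in $\Mod R$.
\end{enumerate}
{\rm(b)}
\begin{enumerate}
\item $\pd_R\omega\le n-1$.
\item Some injective cogenerator of $\Mod S$ lies in $\cY'_{n-1}$.
\item Every injective $S$-module lies in $\cY'_{n-1}$.
\item $(\cX'_n,\cY'_{n-1})$ is a complete cotorsion pair in $\Mod S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The equivalence $(1)\Leftrightarrow(2)$ is Lemma \ref{proj}(2) for $P=R$. We have $(2)\Leftrightarrow(3)$ because $\cY_{n-1}$ is closed under direct sums and summands, and $(4)\Rightarrow(3)$ is clear.

Assume (3). Lemma \ref{real} with $m=n$ and $L=E^nM$ gives, for every $M$, an exact sequence $0\to M\to X\to Y\to0$ with $X\in\cX_n$ and $Y\in\cY_{n-1}$. Next take $0\to M_1\to P\to M\to0$ with $P$ projective, and push it out along such an embedding $M_1\to X_1$. We get $0\to X_1\to Y_1\to M\to0$, where $Y_1$ is an extension of a module in $\cY_{n-1}$ by $P$. Hence $Y_1\in\cY_{n-1}$ by Lemma \ref{closed}. If $M\in\cY_{n-1}^{\perp_1}$, the first sequence splits and $M\in\cX_n$. If $M\in{}^{\perp_1}\cX_n$, the second splits and $M\in\cY_{n-1}$. With \eqref{orth}, this proves (4).

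(b) The equivalence $(3)\Leftrightarrow(4)$ is dual to the one just proved. We have $(2)\Leftrightarrow(3)$ because $\cY'_{n-1}$ is closed under products and summands. Lemma \ref{proj}(1) gives $(2)\Rightarrow(1)$. Finally, assume (1), and resolve ${}_R\omega$ by finitely generated projectives $P_0,\dots,P_{n-1}$. Applying $(-)^*$ and then $(-)^+$ gives an exact sequence
$$0\to(P_{n-1}^*)^+\to\cdots\to(P_0^*)^+\to S^+\to0.$$
Each $(P_j^*)^+$ is a summand of a finite sum of copies of $\omega^+\cong G(R^+)$, so it lies in $\cV$. As $S^+$ is an injective cogenerator, (2) holds.
\end{proof}

\section{\bf Finitistic dimensions}

Let $d$ be the supremum of the finite $\cW$-injective dimensions of $R$-modules, and let $d'$ be the supremum of the finite $\cV$-projective dimensions of $S$-modules.

\begin{theorem}[{\cite[Theorem 6.3]{TH}}]
Let $k\ge0$.
\begin{enumerate}
\item If $\CT(n,k)$ holds for all $n$, then $d\le\pd_R\omega\le d+k$.
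\item If $\CE(n,k)$ holds for all $n$, then $d'\le\pd_{S^{op}}\omega\le d'+k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two projective dimensions are detected by the vanishing of $E^j$ and of $T_j$ respectively, so (2) is dual to (1).

Let $0\to Y\to W^0\to\cdots\to W^m\to0$ be a $\cW$-coresolution with $m>\pd_R\omega$. Then $E^mY=0$, so $GW^{m-1}\to GW^m$ is an epimorphism onto a projective module. It splits, hence so does $W^{m-1}\to W^m$, and the coresolution can be shortened. Thus $d\le\pd_R\omega$.

Now suppose $d<\infty$, and let $Q$ be a projective resolution of $N=E^{d+k+1}M$. Since $\Tc N\ge d+1$, there is an exact sequence $0\to Y\to FQ_{d+1}\to\cdots\to FQ_0\to0$. Applying $G$ gives $N\cong E^{d+1}Y$. But $Y\in\cY_{d+1}=\cY_d$, so $N=0$.
\end{proof}

\end{document}
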